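# Collapsed snaking in dryland vegetation: Existence of the Maxwell front and of infinitely many localized states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional normal form of dryland vegetation in which Parra-Rivas and Fernandez-Oto observed collapsed snaking numerically. For every subcriticality $\beta\ge2$ and every diffusion ratio $D>0$, we prove that a positive stationary front joins bare soil to uniform vegetation, and we confine its Maxwell point to an explicit interval. If the tail of the front oscillates, which is guaranteed for $D\le\frac58\beta(1+\sqrt\beta)$, infinitely many vegetation spots coexist at that point. For $D$ outside a discrete set, they form a collapsed snaking curve whose folds converge geometrically, and arbitrarily wide gaps exist nearby. The results require no small parameter, no hypothesis on the front and no numerical computation.

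## I. INTRODUCTION

When two uniform states of an extended system are stable for the same parameters, a domain of one can be embedded in the other. The fronts bounding the domain interact through their tails. If the tails oscillate, the fronts can lock at discrete separations and form localized structures (LSs) [1]. Locking takes place near a Maxwell point, where a single front is at rest. In drylands the two states are bare soil and uniform vegetation, and the Maxwell point separates gradual desertification from recovery.

Parra-Rivas and Fernandez-Oto [2] examined this mechanism in a normal form shared by several vegetation models. Using formal asymptotics and numerical continuation on a finite domain, they found spots and gaps of vegetation. The branch of spots oscillates around the Maxwell point with decreasing amplitude, a structure called *collapsed snaking*. The interaction of LSs in the same equation was treated asymptotically in Ref. [3], and collapsed snaking was later computed in the simplified Gilad–Meron model [4].

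The closest rigorous result is that of Knobloch and Wagenknecht [5]. They proved that snaking occurs in the unfolding of a nondegenerate reversible heteroclinic cycle when one of its equilibria has complex eigenvalues. The cycle and its nondegeneracy are hypotheses of their theorem. Fronts, spots and gaps have been constructed in two-component dryland models when the diffusion ratio is asymptotically small [6,7]. Snaking of localized periodic patterns in the Swift–Hohenberg equation has been proved with computer assistance [8].

These results do not cover the equation of Ref. [2]. It is nonvariational, so there is no equal-area rule for its Maxwell point. Moreover, its highest derivative is multiplied by the biomass, so bare soil is a singular point of the spatial dynamics. To our knowledge, even the existence of a stationary front had not been proved.

Here we establish the front, its generic transversality and the collapsed snaking on the whole line. The parameter region is explicit and unbounded. The main new ingredient is an a priori estimate that preserves the shape of a front while $D$ decreases from infinity to zero.

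Section II presents the model and Sec. III describes the tails near its uniform states. In Sec. IV we construct the front, and in Sec. V the spots and gaps. Section VI compares the results with Ref. [2], and Sec. VII contains the conclusions. Technical proofs are given in the appendices.

## II. THE MODEL

The biomass $A(x,t)\ge0$ obeys

$$\partial_tA=\alpha A+\beta A^2-A^3+D\partial_x^2A-A\partial_x^2A-A\partial_x^4A. \tag{1}$$

Here $\alpha$ measures precipitation, $\beta>0$ is the subcriticality, and $D>0$ is proportional to the ratio of biomass diffusion to water diffusion. Derivations are given in Refs. [9,10]. We consider steady states with $A>0$ on the whole line.

For $-\beta^2/4<\alpha<0$ the uniform states are the bare soil $A_0=0$ and $A^\pm=(\beta\pm\sqrt{\beta^2+4\alpha})/2$. A *spot* is an even positive steady state tending to $A_0$ as $|x|\to\infty$. A *gap* is a nonconstant one tending to $A^+$.

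We replace $\alpha$ by $a=A^-/A^+$, so that

$$A^+=\frac{\beta}{1+a},\qquad \alpha=-\frac{\beta^2a}{(1+a)^2}.$$

Note that $d\alpha/da<0$. Setting $A=A^+u$ and measuring lengths in units of $(A^+)^{-1/4}$, we obtain

$$u''=w,\qquad w''=q(u)w+f(u), \tag{2}$$

where

$$q=\frac du-b,\qquad f=(1-u)(u-a),\qquad b=\sqrt{\frac{1+a}{\beta}},\qquad d=Db^3 .$$

Throughout, $\beta\ge2$ is fixed and $\frac14\le a\le0.58$. Consequently

$$b<\tfrac89,\qquad c\equiv1-a\ge0.42 .$$

## III. THE HOMOGENEOUS SOLUTIONS AND THEIR TAILS

### A. Uniform vegetation

A perturbation of $A^+$ with scaled wavenumber $k$ has growth rate $-(A^+)^2[k^4+(d-b)k^2+c]$. This is negative because $c>b^2/4$. Hence $A^+$ is linearly stable, and $u=1$ is a hyperbolic equilibrium of Eq. (2) with a two-dimensional stable manifold.

Its spatial eigenvalues form a complex quartet $\pm Q\pm iK$, with $Q,K>0$, exactly when

$$d-b<2\sqrt c,\qquad\text{that is,}\qquad D<A^+\left(1+2\sqrt{A^+-A^-}\right). \tag{3}$$

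In that case $Q^2=\frac12\sqrt c+\frac14(d-b)$ and $K^2=\frac12\sqrt c-\frac14(d-b)$.

### B. Bare soil

Bare soil is linearly stable for $\alpha<0$. Since $q$ diverges at $u=0$, the unstable manifold theorem does not apply there. The following two lemmas replace it and are proved in Appendix A. We write $\omega=w/u$ and $\omega_0=a/d$, and let $D$ range over a compact subset of $(0,\infty)$.

**Lemma 1.** *For solutions of Eq. (2) on $\mathbb R$ with $0<u\le M$, the functions $u'/u$, $\omega$, $w'$ and $w''$ are uniformly bounded. Moreover, $\omega\to\omega_0$ and $w'\to0$ as $u\to0$, uniformly over these solutions.*

**Lemma 2.** *There is $\theta_0>0$ with the following property for all small $\delta>0$. Equation (2) has a family of solutions on a left half-line, indexed by $|\theta|\le\theta_0$, which increase from $0$ to $\delta$ and have $\omega=\omega_0+\theta$ at the endpoint. Their endpoint data $\mathbf U(\theta,a,D)=(u,u',w,w')$ are analytic. Up to translation, the family contains every solution on a left half-line that ends at $u=\delta$ and satisfies $0<u\le\delta$ and $|\omega-\omega_0|\le\theta_0$.*

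## IV. VEGETATION FRONTS AND THE MAXWELL POINT

Let $u_0=a+\frac14$ and $h=1-u_0$, so that $0.17\le h\le\frac12$. We call a bounded positive solution of Eq. (2) on $\mathbb R$ an *admissible front* if

$$u(-\infty)=0,\qquad u'\ge0\ \text{ for }x\le0,\qquad u(0)=u_0,\qquad u\ge u_0\ \text{ for }x\ge0 .$$

The corresponding value of $\alpha$ is its Maxwell point $\alpha_M$. We first show that all inequalities defining this class are automatically strict. Then we continue the class in $D$.

### A. Three identities

Put $v=u-1$ and $F=\int_1^uf=-\frac12cv^2-\frac13v^3$. Define

$$\begin{aligned}
E&=u'w'-\tfrac12w^2-\tfrac12qu'^2-F,\\
H&=u(E+F)-u'^2w-\int_0^uzf(z)\,dz,\\
P&=v'^2-vw+d(v-\ln u).
\end{aligned}$$

The functions $E$ and $P$ adapt the energy and the convex functions used for fourth-order equations with constant coefficients [11,12]. Differentiation along Eq. (2) gives

$$E'=\tfrac12u'g_1,\qquad H'=u'\left(\tfrac b2u'^2-\tfrac52w^2\right), \tag{4}$$

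$$P'=v'w-vw'+dvv'/u,\qquad P''=g_0+g_1, \tag{5}$$

where

$$g_0=w^2+bvw+(u-a)v^2,\qquad g_1=d\,v'^2/u^2 .$$

For an admissible front, Lemma 1 gives $E(-\infty)=(1-3a)/6$ and $H(-\infty)=0$.

Where $u$ increases, we regard $y=u'^2/2$ as a function of $u$, with $y_u=w$. Suppose that $u$ rises monotonically by $\ell$ between $x_*\ge-\infty$ and $x$, and that $u'(x_*)=0$. Integrating by parts and maximizing the integrand over $y_u$, we find

$$H(x)-H(x_*)=\int\left(by-\tfrac52y_u^2\right)du=\int\left[b\,(u(x)-u)\,y_u-\tfrac52y_u^2\right]du\le\frac{b^2\ell^3}{30}. \tag{6}$$

### B. A priori bounds

**Proposition 3.** *Every admissible front tends to $1$ as $x\to\infty$ and satisfies*

$$0.29<a<0.579,\qquad u'>0\ \text{ for }x\le0,\qquad u>u_0\ \text{ for }x>0 .$$

*Its supremum $M$ obeys $d(M-1-\ln M)\le1$.*

*Proof.* **Step 1: convexity.** For $x\ge0$ we have $g_0\ge w^2+bvw+v^2/4$, which is positive definite. By Lemma 1, $P'$ is bounded. Hence $g_0$ and $g_1$ are integrable, and the derivative bounds imply $(v,v',w,w')\to0$. Write

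$$C_j(x)=\int_x^\infty g_j,\qquad C=C_0+C_1=-P' .$$

Thus $P>0$ and $P'<0$ on $[0,\infty)$. In particular, the zeros of $v$ are simple. Let $x_0$ and $x_1$ be the first two, and let $s_j=|v'(x_j)|$, so that $P(x_j)=s_j^2$. If a zero is absent, we set $x_j=\infty$ and $s_j=0$.

We claim that $u'>0$ on $[0,x_0)$. If $u'(0)=0$, then $w(0)=0$ and $w'(0)\ge0$, contradicting $P'(0)<0$. At a first zero of $u'$ in $(0,x_0)$ we would have $w\le0$ and, by Eq. (5), $w'<0$. Then $w$ and $v'$ become negative. Since $v'\to0$, the function $w$ has a next zero. There $v<0$, $v'<0$ and $w'\ge0$, so $P'>0$. This contradiction proves the claim.

At any point where $w=0$ we have $v'^2\le P$. With Eq. (4), this gives

$$|u'(x)|\le s_j,\qquad |E(x)|\le\tfrac12s_jC_1(x)\qquad\text{for }x\ge x_j. \tag{7}$$

We need two more formulas. Suppose that $vv'=0$ at both ends of $[z_1,z_2]$, and that $\mu,\nu>0$ satisfy $\nu^2\le u-a$ there and $\mu^2\le2\nu-b$. Expanding $\int(w+\mu v'+\nu v)^2\ge0$ yields

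$$\int_{z_1}^{z_2}g_0\ge-\mu\left[v'^2+\nu v^2\right]_{z_1}^{z_2}. \tag{8}$$

We may take $(\mu,\nu)=(\frac13,\frac12)$ anywhere in $x\ge0$, and $(\frac58,0.64)$ where $v\ge0$. Finally, Taylor's formula gives, for $z,T\ge0$,

$$P(z)\ge P(z+T)+T\,C(z+T)+\int_0^Tt\,g_0(z+t)\,dt. \tag{9}$$

**Step 2: damping across the first overshoot.** We show that

$$s_0^2\ge2.6\,s_1^2. \tag{10}$$

We may assume that $T=x_1-x_0$ is finite. Let $I$ be the integral in Eq. (9) with $z=x_0$. Since $C(x_1)\ge s_1^2/3$ by Eq. (8),

$$s_0^2\ge(1+T/3)s_1^2+I .$$

On $[x_0,x_1]$ we have $g_0\ge(1-b^2/4c)w^2\ge0.52\,w^2$ and $\int_0^Ttw\,dt=-Ts_1$. The Cauchy–Schwarz inequality gives $I\ge1.04\,s_1^2$. This proves Eq. (10) for $T\ge\frac74$.

We also have $g_0\ge(w+k^2v)^2$ with $k^2=b/2$, and

$$\int_0^T(w+k^2v)\sin kt\,dt=-s_1\sin kT,\qquad \int_0^T\frac{\sin^2kt}{t}\,dt\le\frac{k^2T^2}{2}.$$

Hence

$$I\ge2s_1^2\,\frac{\sin^2kT}{k^2T^2}\ge\left(2-\tfrac8{27}T^2\right)s_1^2 .$$

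Since $3+T/3-8T^2/27>2.6$ on $[0,\frac74]$, Eq. (10) follows.

Applying Eq. (8) separately to $[x_0,x_1]$ and $[x_1,\infty)$, we now obtain

$$C_0(x_0)\ge\tfrac58(s_0^2-s_1^2)+\tfrac13s_1^2\ge\tfrac12s_0^2. \tag{11}$$

**Step 3: bounds on $a$ and on the slopes.** At $x_0$, or in the limit if $x_0=\infty$,

$$H(x_0)=s_0C(x_0)+E(x_0)-\frac{1-2a}{12}. \tag{12}$$

Equations (7) and (11) give

$$s_0C(x_0)+E(x_0)\ge\max\left\{\tfrac12s_0^3,\ 3E(x_0)\right\}. \tag{13}$$

Since $E$ increases up to $x_0$, we have $E(x_0)\ge(1-3a)/6$. Equations (6), (12) and (13) then imply $16a\ge5-\frac25b^2$, so $a>0.29$.

Next write $y=\frac12s_0^2u+\tilde y$ on $0\le u\le1$, where $\tilde y$ vanishes at both ends. Then

$$H(x_0)=\tfrac b4s_0^2-\tfrac58s_0^4+\int_0^1\left[b(\tfrac12-u)\tilde y_u-\tfrac52\tilde y_u^2\right]du\le\tfrac b4s_0^2-\tfrac58s_0^4+\frac{b^2}{120}.$$

Combining this with Eqs. (12) and (13), we find

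$$\Gamma(s_0)\le\frac{1-2a}{12}+\frac8{1215},\qquad \Gamma(s)\equiv\tfrac58s^4+\tfrac12s^3-\tfrac29s^2. \tag{14}$$

For $s\ge0$ we have $\Gamma\ge\frac12s^3-\frac29s^2\ge-128/19683$. Therefore $a<0.579$. Furthermore,

$$\Gamma(s)-\frac s9+\frac{23}{648}=\left(s-\tfrac13\right)^2\left(\tfrac58s^2+\tfrac{11}{12}s+\tfrac{23}{72}\right)\ge0 .$$

Using $1-2a=2h-\frac12$ in Eq. (14), and then Eq. (10), we conclude that

$$s_0\le\tfrac32h+\tfrac1{270}\le1.53\,h,\qquad s_1^2<0.91\,h^2. \tag{15}$$

At a maximum with $u>1$ we have $d(v-\ln u)\le P\le s_0^2<1$. This is the bound on $M$.

**Step 4: the tail does not return to $u_0$.** Suppose that $u(x_2)=u_0$ with $x_2>0$. Then $x_2>x_1$, $u'(x_2)=0$ and $w(x_2)\ge0$. By Eq. (7),

$$w(x_2)^2=-2F(u_0)-2E(x_2)\ge\tfrac14h^2-s_1C_1(x_2).$$

It follows that $P(x_2)\ge hw(x_2)\ge\frac12h^2-2s_1C_1(x_2)$.

Apply Eq. (9) with $z=x_1$ and $T=x_2-x_1$. Equations (7) and (15) give $T\ge h/s_1\ge1\ge2s_1$, so the term $TC_1(x_2)$ absorbs $-2s_1C_1(x_2)$. Equation (8) gives $C_0(x_2)\ge h^2/6$. Finally, $g_0\ge(1-b^2)w^2\ge\frac{17}{81}w^2$ and $\int_0^Ttw\,dt=h$. The Cauchy–Schwarz and arithmetic–geometric mean inequalities yield

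$$\frac{s_1^2}{h^2}\ge\frac12+\frac T6+\frac{34}{81T^2}\ge\frac12+3\left(\frac{34}{81\cdot144}\right)^{1/3}>0.92 .$$

This contradicts Eq. (15).

**Step 5: strict monotonicity.** Suppose that $u'(x_*)=0$ with $x_*<0$, and let $u_*=u(x_*)$. Then $w(x_*)=0$, so $H(x_*)=-\int_0^{u_*}zf\,dz$.

If $u_*\le a$, then

$$H(x_*)\ge c\int_0^{u_*}z(u_*-z)\,dz=\frac{cu_*^3}6>\frac{b^2u_*^3}{30}, \tag{16}$$

contradicting Eq. (6).

If $u_*>a$, put $\ell=1-u_*$. Then $E(x_0)\ge E(x_*)=\int_{u_*}^1f\ge\ell^3/6$. Equations (12) and (13) give

$$H(x_0)-H(x_*)\ge3\int_{u_*}^1f\,dz-\int_{u_*}^1zf\,dz\ge\frac{\ell^3}3,$$

again contradicting Eq. (6). ∎

### C. Continuation in the diffusion ratio

Let $D$ range over a compact interval in $(0,\infty)$. By Proposition 3 and Lemma 1, any sequence of admissible fronts has a subsequence converging in $C^3_{\rm loc}$ to a positive solution. This solution is monotone for $x\le0$, so it tends to $0$ or $a$ at $-\infty$. It inherits the bound $H\le b^2u^3/30$, and Eq. (16) with $u_*=a$ excludes the second possibility. Thus the admissible fronts form a compact set.

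For small $\delta$, Lemmas 1 and 2 label each of them by a triple $(\theta,a,D)$ with $|\theta|\le\theta_0/2$. Near a given triple, follow $\mathbf U(\theta,a,D)$ for a large fixed distance $X$. Let $G(\theta,a,D)\in\mathbb R^2$ be the analytic coordinates of the resulting point transverse to the local stable manifold of $u=1$.

Locally, the admissible fronts are exactly the zeros of $G$. Nearby zeros are admissible because the inequalities in Proposition 3 are strict. Conversely, a nearby admissible front has small $C$ after the distance $X$. The rest of its tail is then small in $H^2$, and in $C^3$ by Eq. (2), so it lies on the local stable manifold.

We call a front *transverse* if $\det\partial G/\partial(\theta,a)\ne0$. By the uniqueness in Lemma 2, other choices of $\delta$ and $X$ only change coordinates. The continuation starts from the following fact, proved in Appendix B.

**Lemma 4.** *For all sufficiently large $D$ there is exactly one admissible front, and it is transverse.*

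**Theorem 1.** *Let $\beta\ge2$. For every $D>0$, Eq. (1) has an admissible front. It joins the linearly stable states $A_0$ and $A^+$, and*

$$-0.233\,\beta^2<\alpha_M<-0.174\,\beta^2. \tag{17}$$

*There is a bounded set $\mathcal E_\beta\subset(0,\infty)$, which can accumulate only at $0$, such that for $D\notin\mathcal E_\beta$ the number of transverse admissible fronts is odd.*

*Proof.* We use a parity argument in the spirit of analytic global bifurcation theory [13]. Fix $D_*>0$ and complexify $G$ near a zero $p_*$ with $D=D_*$.

The germ $\{G=0\}$ has finitely many irreducible components [14]. Retain those on which the determinant does not vanish identically. By the implicit function theorem, they are curves on which $D$ is nonconstant. After shrinking the neighborhood, the determinant vanishes on them at most at $p_*$, and their union is a branched cover of a disk around $D_*$. It has a constant number $m(p_*)$ of points over each $D\ne D_*$ in the disk. For real $D$, the nonreal points occur in conjugate pairs. The number of transverse fronts near $p_*$ therefore equals $m(p_*)$ modulo 2 on both sides of $D_*$.

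Near $p_*$, no other point with $D=D_*$ is a limit of transverse zeros. By compactness, only finitely many $p_*$ have $m(p_*)>0$, and all transverse fronts with $D$ close to $D_*$ lie near them. Their total number thus has constant parity in a punctured neighborhood of each $D_*$. By connectedness and Lemma 4, it is odd outside a bounded, locally finite subset of $(0,\infty)$.

Compactness supplies a front at the remaining values of $D$. Equation (17) follows from the bounds on $a$. ∎

## V. BIFURCATION STRUCTURE OF SPOTS AND GAPS

### A. Collapsed snaking of spots

We define the width $\Delta$ of a spot as the scaled distance between its outermost points with $u=\delta$.

**Theorem 2.** *Consider an admissible front satisfying Eq. (3), with $Q$ and $K$ evaluated at its Maxwell point $\alpha_M$.*

*(a) Equation (1) has infinitely many spots at $\alpha=\alpha_M$. The number of spots tends to infinity as $\alpha\to\alpha_M$ from either side.*

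*(b) If the front is transverse, there is a smooth curve of spots, defined for all large $\Delta$, along which*

$$\alpha-\alpha_M=\varrho\,e^{-Q\Delta}\cos(K\Delta+\varphi)+O(e^{-5Q\Delta/4}), \tag{18}$$

*for constants $\varrho\ne0$ and $\varphi$. The curve has infinitely many nondegenerate folds $(\alpha_n,\Delta_n)$, and consecutive folds satisfy*

$$\Delta_{n+1}-\Delta_n\to\frac\pi K,\qquad \frac{\alpha_{n+1}-\alpha_M}{\alpha_n-\alpha_M}\to-e^{-\pi Q/K}. \tag{19}$$

*Proof.* Fix $D$, write $p=(\theta,a)$, and let $p_M$ label the front. We obtain a spot by reflection if the orbit from $\mathbf U$ reaches $u'=w'=0$ after a distance $X+L$. Its width is $\Delta=2(X+L)$.

The passage near $u=1$ follows the mechanism of Ref. [5]. Because that paper treats regular equilibria, we give the required reduction in Appendix C. With $G$ viewed as a complex number, a positive spot exists whenever $L$ is large and

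$$G(p)=k(p)\,e^{-2\Lambda(a)L}+r(p,L). \tag{20}$$

Here $\Lambda(a_M)=Q+iK$, and $k$ is analytic and nonzero. The remainder and its derivatives are $O(e^{-5QL/2})$.

(a) At $a=a_M$, the admissible values of $\theta$ form a compact subset of $(-\theta_0,\theta_0)$ which is locally an analytic zero set. This set is therefore finite. Hence $G(\theta,a_M)\sim G_j(\theta-\theta_M)^j$ for some $j\ge1$ and $G_j\ne0$.

For large $L$, the modulus of the right side of Eq. (20) decreases strictly. Equality of the moduli thus defines a continuous function $L(\theta)$, which diverges as $\theta\downarrow\theta_M$. The argument of the left side converges, whereas that of the right side is $-2KL(\theta)+O(1)$. Their difference crosses infinitely many multiples of $2\pi$, and each crossing gives a different spot. By continuity and the intermediate value theorem, any finite number of crossings persists for $a$ near $a_M$.

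(b) Let $B=\partial_pG(p_M)$, which is invertible. For large $L$, the contraction principle solves Eq. (20) as

$$p(L)-p_M=B^{-1}\!\left[k(p_M)e^{-2(Q+iK)L}\right]+O(e^{-5QL/2}).$$

Implicit differentiation gives the same error bound for the first two derivatives. The $a$ component of $B^{-1}$ is a nonzero real-linear functional on $\mathbb C$. This proves Eq. (18) with $\varrho\ne0$, and shows that it may be differentiated twice. For large $\Delta$, the zeros of $d\alpha/d\Delta$ are therefore simple and asymptotically spaced by $\pi/K$. Equation (19) follows. ∎

### B. Wide gaps

Gaps do not require oscillatory tails. In Appendix D we prove the following result by joining two fronts across bare soil.

**Theorem 3.** *Consider a transverse admissible front, and fix a small $\delta>0$. For every sufficiently large $\ell$ there is a gap with $0<u\le\delta$ on $[-\ell,\ell]$, at a parameter value $\alpha(\ell)$ that tends to $\alpha_M$ as $\ell\to\infty$.*

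## VI. LOCALIZED STRUCTURES IN THE $(\beta,D)$ PARAMETER SPACE

Since $a<0.58$, every admissible front has $A^+>\frac58\beta$ and $A^+-A^->\frac14\beta$. Condition (3) therefore holds throughout the region

$$\beta\ge2,\qquad 0<D\le\tfrac58\beta\left(1+\sqrt\beta\right). \tag{21}$$

**Corollary.** *At every point of region (21), Eq. (1) has a Maxwell point at which infinitely many spots coexist. If also $D\notin\mathcal E_\beta$, it has a collapsed snaking curve obeying Eqs. (18) and (19), and arbitrarily wide gaps.*

This region contains $(\beta,D)=(2,1.5)$, $(2,0.5)$ and $(4,0.1)$, the three cases whose snaking diagrams appear in Ref. [2]. For $\beta=2$, Eq. (17) gives $-0.932<\alpha_M<-0.696$, consistent with the value $-0.8962$ reported there for $D=0.5$. Inserting that value into the formulas for $Q$ and $K$ gives $e^{-\pi Q/K}\approx0.12$. Successive folds should then approach the Maxwell point by a factor of about eight.

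## VII. DISCUSSION AND CONCLUSIONS

We have proved that the dryland normal form has a stationary vegetation front for all $\beta\ge2$ and $D>0$, and that this front generates infinitely many spots in an explicit parameter region. For $D$ outside a discrete set, Eq. (18) establishes the stationary front-locking law used in Ref. [2], with a phase shift and an error bound. The key is the combination of the convex function $P$, which damps the oscillatory tail, with the function $H$, which limits the slope gained between bare soil and vegetation.

Several questions remain open. We have not proved the temporal stability of the LSs, nor that the snaking curve connects to the small spots born at $\alpha=0$. Both properties rest on the numerical evidence of Ref. [2]. Uniqueness of the admissible front is proved only for large $D$. We do not know whether $\mathcal E_\beta$ is empty, so at a prescribed $D$ it is part (a) of Theorem 2 that is guaranteed. Finally, the restriction $\beta\ge2$ comes from our estimates and is not claimed to be sharp.

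## APPENDIX A: SOLUTIONS NEAR BARE SOIL

### 1. Proof of Lemma 1

Let $r=u'/u$, so that $\omega=r'+r^2$. Multiply $d\omega=u''''+bu''-f$ by $\chi^2$, where $\chi$ is a translate of a fixed smooth cutoff, and integrate. After integration by parts, the right side is bounded in terms of $M$. Also,

$$\int\chi^2\omega\ge\tfrac12\int\chi^2r^2-2\int\chi'^2 .$$

Thus $r$ is uniformly bounded in $L^2$ on unit intervals, and $\ln u$ is uniformly Hölder continuous there with exponent $\frac12$. Where $u$ is not small, $q$ is locally bounded, and interpolation in Eq. (2) bounds four derivatives of $u$.

Now let $u_*=u(x_*)$ be small and set $\ell=u_*^{1/4}$. On $|x-x_*|\le2\ell$ we have $u/u_*=1+O(u_*^{1/8})$. The function $\bar w=w-\omega_0u_*$ satisfies

$$\bar w''-q\bar w=O(u_*^{1/8}),\qquad q\ge d/(2u_*).$$

By the mean value theorem for second differences, each interval $\ell\le\pm(x-x_*)\le2\ell$ contains a point where $w=O(u_*/\ell^2)$. The maximum principle between these two points, with a hyperbolic cosine barrier, gives

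$$\bar w(x_*)=O(u_*^{9/8})+O\!\left(e^{-\sqrt{d/2}\,u_*^{-1/4}}\right).$$

Hence $\omega=\omega_0+O(u^{1/8})$, and Eq. (2) gives $w''=O(u^{1/8})$. Interpolation on unit intervals yields $w'=O(u^{1/8})$ and $u'=O(u)$. ∎

### 2. Proof of Lemma 2

Equation (2) is equivalent to

$$u''=\omega u,\qquad -u\omega''-2u'\omega'+(d-bu-u'')\omega=-f(u). \tag{A1}$$

On an increasing tail, use $t=\ln u\le\ln\delta$ as the independent variable, with dots denoting $d/dt$. Then

$$r^2=S\omega\equiv2\int_{-\infty}^te^{2(z-t)}\omega(z)\,dz .$$

For $\phi=\omega-\omega_0$, Eq. (A1) becomes

$$\omega_0e^t\ddot\phi-d\phi=f(e^t)+a-e^t\left[(S\phi)\ddot\phi+(\omega+S\omega)\dot\phi+\omega^2+b\omega\right]. \tag{A2}$$

We use the norm $\|\phi\|=\sup|\phi|+\sup|e^t\ddot\phi|$. Interpolation on intervals of length $e^{t/2}$ gives $e^{t/2}\dot\phi=O(\|\phi\|)$. By the maximum principle, the left side of Eq. (A2), with the boundary value $\phi(\ln\delta)=\theta$, has an inverse on bounded continuous data. Its bound is uniform in $\delta$.

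The right side is a quadratic polynomial in $\phi$. On the ball $\|\phi\|\le\rho$ it has size $O(\delta+\sqrt\delta\rho+\rho^2)$ and Lipschitz constant $O(\sqrt\delta+\rho)$. Choose first $\rho$, and then $\theta_0$ and $\delta$, small. The contraction principle gives a unique solution in the ball, analytic in the parameters. We recover $u$ from $u'=u\sqrt{S\omega}$.

For uniqueness, take $\theta_0\le\omega_0/2$. Any solution described in the lemma increases from zero and satisfies Eq. (A2). It has $w=O(\delta)$ and $w''=O(\theta_0+\delta)$, so $w'=O(\theta_0+\delta)$. The same bound holds for $e^t\dot\phi=w'/r-w$ and then, by Eq. (A2), for $e^t\ddot\phi$. Thus $\phi$ lies in the ball when $\theta_0$ and $\delta$ are small. ∎

A parameter derivative of $t$ at fixed $x$ is $O(|x|)$. Parameter derivatives of $u$ and $w$ are therefore $O(|x|\sqrt u)$, and vanish at $-\infty$.

## APPENDIX B: THE FRONT FOR LARGE DIFFUSION

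We prove Lemma 4. Set $\epsilon=1/d$ and $N(u)=uf(u)$, and measure $x$ in units of $\sqrt d$. Equation (2) becomes

$$-\epsilon^2uu''''+(1-\epsilon bu)u''=-N(u). \tag{B1}$$

Introducing $\psi=u''/u+f(u)$, we write it as

$$u''+N(u)=\psi u,\qquad \mathcal M\psi=\mathcal Mf(u)-f(u), \tag{B2}$$

where

$$\mathcal M=-\epsilon^2(u\partial_x^2+2u'\partial_x)+1-\epsilon bu-\epsilon^2u'' .$$

Suppose that $u>0$ is bounded in $C^2$, uniformly in $\epsilon$. The right side of the second equation is then $O(\epsilon)$. The maximum principle, with barrier $\cosh x$, gives a unique bounded solution, and it is $O(\epsilon)$.

**Existence.** For $\psi=0$ and $a=\frac12$, the first equation has the Nagumo front $U=(1+\frac13e^{-x/\sqrt2})^{-1}$. Imposing $u(0)=a+\frac14$, we obtain the linearization

$$(z,\eta)\mapsto\left(z''+N_u(U)z-\eta U(1-U),\ z(0)-\eta\right). \tag{B3}$$

It is invertible from $C_b^2\times\mathbb R$ to $C_b\times\mathbb R$. Indeed, $U'$ spans the kernel and cokernel of the differential operator, $\int U(1-U)U'\ne0$, and $U'(0)\ne0$.

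Hence each $\psi$ in a small closed ball of $C_b$ determines a unique pair $(u,a)$ near $(U,\frac12)$. Far to the left, $u$ is a bounded solution of $u''=(\psi-f)u$ with $\psi-f\ge\frac14$. Being positive at the end of that half-line, it is positive, increasing and decaying on it. Closeness to $U$ gives the other admissibility inequalities.

The second equation in (B2) now defines a new $\psi=O(\epsilon)$. This self-map of the ball is compact for locally uniform convergence, by interior estimates. It is continuous by the uniqueness of both solutions. The Schauder–Tychonoff theorem gives an admissible front.

**Convergence.** Consider any admissible fronts with $D\to\infty$. Proposition 3 bounds $u$, and the maximum principle in Eq. (B1) bounds $u''$. Hence $\psi=O(\epsilon)$ and $\epsilon^2u''''=O(\epsilon)$.

Every local limit solves $u''+N(u)=0$, is bounded, is monotone on the left, and stays above $a+\frac14$ on the right. The phase plane forces $a=\frac12$ and $u=U$. Translates going to $-\infty$ converge to $0$ by monotonicity. Those going to $+\infty$ converge to $1$, the only bounded entire solution above $a+\frac14$.

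**Uniqueness and transversality.** Let $(z,\eta)$ be the difference of two pairs $(u,a)$ at the same $D$. Subtracting their equations gives

$$-\epsilon^2uz''''+(1-\epsilon bu)z''=-\bar N_uz-\bar N_a\eta+O(\epsilon)(|z|+|\eta|),\qquad z(0)=\eta, \tag{B4}$$

where bars denote averages between the pairs. A kernel vector of $\partial G/\partial(\theta,a)$ gives a variation satisfying the same relations, after adding a multiple of $u'$. In both cases $z$ and $z''$ vanish at $\pm\infty$; at $-\infty$ this follows from Appendix A.

Suppose that nonzero pairs $(z,\eta)$ exist along a sequence $D\to\infty$, and normalize $\sup|z|+|\eta|=1$. The maximum principle bounds $z''$, so the first term of Eq. (B4) tends to zero in distributions. Every local limit lies in the kernel of (B3). Thus $\eta\to0$ and $z\to0$ locally.

The maxima of $|z|$ must then escape to infinity. Translating to them produces a nonzero bounded solution of $z''=z/2$, which is impossible. This proves uniqueness. It also shows that a kernel variation has $\eta=0$ and is a translation. Since the family of Lemma 2 is pinned at $u=\delta$, the kernel vector vanishes. ∎

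## APPENDIX C: PASSAGE NEAR UNIFORM VEGETATION

We derive Eq. (20). For $\mathbf V=(v,v',w,w')$, Eq. (2) reads $\mathbf V'=J\mathbf V+O(|\mathbf V|^2)$. It is reversible under $R=\mathrm{diag}(1,-1,1,-1)$, with $RJ=-JR$. Let $\Pi^s$ and $\Pi^u$ project onto the stable and unstable subspaces $E^s$ and $E^u$ of $J$.

Set $\kappa=5Q/6$. We allow $a$ to vary in a complex neighborhood of $a_M$ in which the real parts of the eigenvalues stay within $Q/6$ of $\pm Q$.

The stable eigenvalues are nonresonant. By Poincaré's linearization theorem, the orbits on the stable manifold are

$$\mathbf V_s(x)=e^{Jx}\mathbf k+O(e^{-2\kappa x}),$$

and depend analytically on $a$ and on small $\mathbf k\in E^s$. Their variational equation has a fundamental matrix $\Psi=(I+Y)e^{Jx}$ with $Y=O(e^{-\kappa x})$. This is Levinson's construction [15]: in the equation for $Y$, integrate the block $\Pi^sY\Pi^u$ from $0$ and the other three blocks from $\infty$. For small $\mathbf k$ this is a contraction, analytic in the parameters.

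We seek $\mathbf V=\mathbf V_s+\mathbf z$ on $[0,L]$ in the form

$$\mathbf z(x)=\Psi(x)\left[e^{-JL}\zeta+\int_0^x\Pi^s\Psi^{-1}\mathbf n-\int_x^L\Pi^u\Psi^{-1}\mathbf n\right]. \tag{C1}$$

Here $\zeta\in E^u$, and $\mathbf n=O(|\mathbf z|^2)$ is the nonlinear remainder. In the norm $\|\mathbf z\|=\sup e^{\kappa(L-x)}|\mathbf z|$, the first term is $O(|\zeta|)$ and the integral terms are $O(\|\mathbf z\|^2)$, uniformly in $L$.

We impose $(I-R)\mathbf V(L+\tau)=0$, where $\tau$ is complex with $|\tau|<1$, and the last stretch is defined by the analytic local flow. Since $I-R$ maps $E^u$ isomorphically onto the range of $I-R$, this condition reads

$$\zeta=e^{-2J\tau}Re^{JL}\mathbf k+O\!\left(e^{-2\kappa L}+e^{-\kappa L}|\zeta|+\|\mathbf z\|^2\right). \tag{C2}$$

For large $L$, the contraction principle solves Eqs. (C1) and (C2) uniquely in a ball of radius $O(e^{-\kappa L})$. The solution starts at $\mathbf V_s(0)+\Psi(0)\boldsymbol\eta$, where $\boldsymbol\eta\in E^u$ and

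$$\boldsymbol\eta=e^{-2J(L+\tau)}R\mathbf k+O(e^{-3\kappa L}). \tag{C3}$$

Cauchy's estimates give the same bound for all derivatives of the remainder in $(\mathbf k,a,\tau)$. By uniqueness, varying real $\tau$ is equivalent to varying $L$.

The map $(\mathbf k,\boldsymbol\eta)\mapsto\mathbf V_s(0)+\Psi(0)\boldsymbol\eta$ defines local coordinates in which the stable manifold is $\boldsymbol\eta=0$. We denote the coordinates of the point reached from $\mathbf U$ after the distance $X$ by $(\mathbf k(p),G(p))$. Here $\mathbf k(p_M)\ne0$, because the front is nonconstant.

For real parameters, identify $E^u$ with $\mathbb C$ so that $J$ acts as multiplication by $\Lambda$. Equation (C3) with $\tau=0$ is then Eq. (20). The resulting orbit is positive, since it follows a tail of Lemma 2, then the front, and finally stays near $u=1$.

## APPENDIX D: CONSTRUCTION OF THE GAPS

We prove Theorem 3. Let $B=\partial_pG(p_M)$. Choose a small closed disk $\mathcal B$ around $p_M$, contained in $|\theta|\le\theta_0$, on which

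$$|p-B^{-1}G(p)-p_M|\le\tfrac12|p-p_M|. \tag{D1}$$

Take $p\in\mathcal B$ and $\phi\in C[0,\ell]$ with $|\phi|\le\theta_0$. Solve

$$u''=(\omega_0+\phi)u,\qquad u'(0)=0,\qquad u(\ell)=\delta .$$

Then $0<u\le\delta$. With this $u$, solve the second equation in (A1) for $\tilde\omega$, subject to $\tilde\omega'(0)=0$ and $\tilde\omega(\ell)=\omega_0+\theta$. For small $\delta$, the maximum principle gives

$$|\tilde\omega-\omega_0|\le\max\{|\theta|,O(\delta)\}\le\theta_0 .$$

The mismatch $G$ is a function of $a$ and the endpoint data. Extend that function continuously from a neighborhood of $\{(a,\mathbf U(p)):p\in\mathcal B\}$ to all data. Let $\tilde G$ be its value at $(u,u',u\tilde\omega,(u\tilde\omega)')(\ell)$. With $\pi$ the nearest-point projection onto $\mathcal B$, the map

$$(\phi,p)\mapsto\left(\tilde\omega-\omega_0,\ \pi[p-B^{-1}\tilde G]\right)$$

is a continuous compact self-map of a closed convex set. By Schauder's theorem it has a fixed point. The corresponding $u$ solves Eq. (2), with $u'(0)=w'(0)=0$.

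Now let $\ell\to\infty$ and translate the right endpoint to the origin. Since $u'/u$, $\omega$ and $w''$ are bounded, subsequences converge locally to positive solutions on a left half-line. By the uniqueness in Lemma 2, the endpoint data differ from $\mathbf U(p)$ by $o(1)$. Thus $\tilde G=G(p)+o(1)$.

Equation (D1) shows that the projection is inactive for large $\ell$. Hence $\tilde G=0$ and $p\to p_M$. The solution therefore continues along the front, remains positive and tends to $1$. Its even extension is the required gap. ∎
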